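\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}\newcommand{\sI}{\mathsf I}
\newcommand{\dd}{\mathrm d}\newcommand{\pz}{\partial_z}\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
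\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\tf}{tf}\DeclareMathOperator{\Ric}{Ric}

\title{Boundary structure of Einstein--Yang--Mills fields\\ on asymptotically AdS spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Weyl-covariant boundary calculus for the fully coupled Einstein--Yang--Mills system on asymptotically AdS spaces of boundary dimension $d\geq4$. It holds to all orders, for any value of the coupling, and without imposing obstruction equations on the leading fields. Its vector fields are found in closed form. The gravitational and Yang--Mills calculi of Grigoriev and Markov are the lowest orders at zero coupling. In each even dimension we obtain coupled conformally invariant equations and their action, and we determine their exact degree in the coupling. Backreaction changes the conformal Yang--Mills equation precisely when $d\geq 8$, and we compute the change for $d=8$. We also prove that a local redefinition turns the generalised conservation equations for the subleading fields into the ordinary Ward identities. It follows that on a closed Riemannian boundary, with compact gauge group, every metric and connection extend to a formal bulk solution.
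\end{abstract}

\tableofcontents

\section{Introduction}

An asymptotically AdS (AAdS) solution of a gauge theory induces two kinds of data on its conformal boundary. The leading fields are a conformal metric and gauge potentials. The subleading fields play the role of a stress tensor and currents. For vacuum gravity this picture is due to Fefferman and Graham~\cite{FG}, and it underlies holographic renormalisation~\cite{dHSS,PS}. In even boundary dimension $d$ the expansion contains logarithms unless the leading fields obey conformally invariant obstruction equations. The subleading fields obey conservation equations whose complexity grows quickly with $d$.

Grigoriev and Markov~\cite{GM} organised these data by means of gauge PDEs. Their main theorem, the boundary calculus, is a recursion for a family of tensors and vector fields in terms of which the boundary equations and gauge transformations are written. It uses the Weyl-covariant derivative of~\cite{Wu,Bou}, and its tensors are akin to the extended obstruction tensors of~\cite{Gr}. The theorem and its Yang--Mills (YM) version have three limitations. Matter is not allowed to source gravity. The recursion passes the order of the subleading fields only if the obstruction equations are imposed. Finally, the vector fields and the conservation equations are known only through the recursion.

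The other all-dimensional results on this problem that we know of also treat the gauge field as a probe. Higher conformal YM equations and their actions were constructed in~\cite{GPS,GLWZ}. A tractor formula for them is given in~\cite{BGKW}, where YM connections on Einstein manifolds are shown to solve them. The Lagrangian extension~\cite{DGM} of the gauge PDE approach is worked out for linear fields on backgrounds of constant curvature. Backreaction is well understood in low dimensions, see~\cite{Fr91} for $d=3$ and~\cite{SY} for the abelian theory with $d=4$.

In this work we remove the three limitations. The main result, Theorem~\ref{thm:main}, is a boundary calculus for the coupled Einstein--Yang--Mills (EYM) equations with arbitrary coupling $\kappa$. It is valid to all orders, logarithms included, and gives the vector fields in closed form. It also parametrises all formal solutions and gives the Weyl transformations of the subleading fields for unconstrained leading fields. For $\kappa=0$ its lowest orders are the gravitational and YM calculi of~\cite{GM}.

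We then study the boundary theory in all even dimensions at once. The coupled obstruction equations come from an explicit action, and the conservation equations are ordinary Ward identities in disguise (Theorem~\ref{thm:ward}). The gravitational and YM obstruction equations have degrees exactly $\lfloor d/4\rfloor$ and $\lfloor d/4\rfloor-1$ in $\kappa$ (Proposition~\ref{prop:degree}). In particular, the eight-dimensional YM equation of~\cite{GM} acquires a correction, which we compute. On closed Riemannian manifolds the conservation equations can always be solved (Corollary~\ref{cor:exist}). For comparison, solvability of the Gauss law is a hypothesis of the all-order existence theorem of~\cite{GLWZ}.

The method is to carry a frame along the geodesics normal to the boundary. This identifies the bulk frame bundle, formally, with the Cartan bundle of the boundary, and turns the recursion for the vector fields into a Jacobi equation. Frames of this kind are familiar from Friedrich's conformal Gauss gauge~\cite{Fr95}. Our existence argument follows the scheme of~\cite{FG}, and the variational argument adapts ideas of~\cite{dHSS,PS,GH}. We claim no novelty for the pure gravity case of Theorem~\ref{thm:ward} and Corollary~\ref{cor:exist}. As in~\cite{GM}, all expansions are formal. Scalar fields are not considered.

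The paper is organised as follows. Section~\ref{sec:prelim} fixes the class of fields and recalls the Weyl-covariant derivative. The boundary calculus is constructed in Section~\ref{sec:system} and applied in Section~\ref{sec:structure}. Two computational proofs are placed in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotically AdS fields}

Let $\Sigma$ be a manifold of dimension $d\geq4$, with a metric $g$ of any signature and a connection $A$. The gauge algebra carries an invariant symmetric form $\ip{\cdot}{\cdot}$. We write $P$ for the Schouten tensor of $g$, use the convention $\Ric_{bd}=R^a{}_{bad}$, and set
\[
n=\tfrac{d-4}{2}\,,\qquad z=\half r^2\,,\qquad f'=\pz f\,.
\]
A \emph{series} is a formal sum $f=\sum_p z^pf_p(\log z)$, where $p\in\half\mathbb Z$ is bounded below and each $f_p$ is a polynomial with smooth coefficients. We call $z^pf_p(\log z)$ the part of order $p$, and we put $f^{[p]}=f_p(0)$. The notation $f=O(z^p)$ means that there are no parts of lower order, so logarithms are allowed. The antiderivative taking $O(1)$ to $O(z)$ is denoted by $\sI$.

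\begin{definition}
An \emph{AAdS field} in the scale $g$ is a metric and a connection of the form
\begin{equation}\label{normal}
G=\frac{\dd z^2}{4z^2}+\frac{g_z}{2z}\,,\qquad \cA=A_z\,,\qquad g_z=g-2zP+O(z^2)\,,\qquad A_z=A+O(z)\,,
\end{equation}
where $g_z$ and $A_z$ have no $\dd z$ components.
\end{definition}
The value $-2P$ of the linear coefficient is forced by the field equations, see~\eqref{A1}. These equations, with $\cF$ the curvature of $\cA$, are
\begin{equation}\label{EYM}
\begin{gathered}
\cE_{ab}\equiv \Ric_{ab}+d\,G_{ab}-S_{ab}=0\,,\qquad Y_b\equiv\nabla^{G\,a}\cF_{ab}=0\,,\\
S_{ab}=\kappa\Big(\ip{\cF_{ac}}{\cF_b{}^c}-\tfrac{1}{2(d-1)}G_{ab}|\cF|^2\Big)\,,\qquad |\cF|^2=\ip{\cF_{ab}}{\cF^{ab}}\,.
\end{gathered}
\end{equation}
They follow from the Lagrangian $R+d(d-1)-\frac\kappa2|\cF|^2$. The value $\kappa=0$ describes a probe YM field.

We take components in an orthonormal frame and a gauge frame that are parallel along the $z$-lines. The index $0$ refers to $r\partial_r=2z\pz$, and $A,B,\dots$ to the remaining vectors, with constant metric $\eta_{AB}$. Put $\cR_{abcd}=R_{abcd}+G_{ac}G_{bd}-G_{ad}G_{bc}$ and define
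\begin{equation}\label{fields}
\cR_{0A0B}=r^4\tau_{AB}\,,\quad \cR_{C0AB}=r^3C_{CAB}\,,\quad \cR_{ABCD}=r^2W_{ABCD}\,,\quad
\cF_{0A}=r^3j_A\,,\quad \cF_{AB}=r^2F_{AB}\,.
\end{equation}
Then $j=A_z'$ and $F$ is the curvature of $A_z$. With $b=\half g_z^{-1}g_z'$, the Riccati, Codazzi and Gauss equations read
\begin{equation}\label{GC}
\begin{gathered}
\tau=-b'-b^2\,,\qquad C_{CAB}=\nabla^{g_z}_Ab_{BC}-\nabla^{g_z}_Bb_{AC}\,,\\
W_{ABCD}=R^{g_z}_{ABCD}+(\eta\wedge b)_{ABCD}-2z(b_{AC}b_{BD}-b_{AD}b_{BC})\,,
\end{gathered}
\end{equation}
where $(\eta\wedge b)_{ABCD}=\eta_{AC}b_{BD}-\eta_{AD}b_{BC}-\eta_{BC}b_{AD}+\eta_{BD}b_{AC}$. Thus all five series are $O(1)$. At $z=0$ the series $W$, $C$, $F$ are the Weyl tensor, the Cotton tensor and the curvature of $A$.

The source has components $S_{AB}=r^4s_{AB}$, $S_{0A}=r^5s_A$ and $S_{00}=r^4s$. Writing $q=|F|^2+4z|j|^2$, we have
\begin{equation}\label{source}
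\begin{gathered}
s_{AB}=\kappa\Big(\ip{F_{AC}}{F_B{}^C}+2z\ip{j_A}{j_B}-\frac{q\,\eta_{AB}}{2(d-1)}\Big)\,,\\
s_A=\kappa\ip{j^C}{F_{AC}}\,,\qquad s=\kappa\Big(2z|j|^2-\frac{q}{2(d-1)}\Big)\,.
\end{gathered}
\end{equation}

The following is a formal version of a lemma of Graham and Lee~\cite{GL}.
\begin{lemma}\label{lem:scale}
An AAdS field in the scale $g$ can be put in the form~\eqref{normal} in any scale $e^{2\sigma}g$, by a unique formal change of coordinates and gauge that is the identity on $\Sigma$. The new unit normal differs from the old one by $O(r)$.
\end{lemma}
\begin{proof}
Put $\hat z=ze^{2u}$. The form $\half\dd\log\hat z$ has unit length if and only if $2u'+2zu'^2+|\dd u|^2_{g_z}=0$. This equation has a unique solution $u=\sigma+O(z)$. The normal field
\[
\partial_{\hat z}=e^{-2u}\big((1+2zu')\pz+\mathrm{grad}_{g_z}u\big)
\]
is $O(1)$ and transversal to $\Sigma$. Its integral curves, and parallel gauge frames along them, are therefore found order by order. This gives $\hat g_{\hat z}=e^{2\sigma}g+O(\hat z)$ and $\hat A_{\hat z}=A+O(\hat z)$.

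The old and new frames differ by a rotation whose mixed entries are $O(r)$. Hence components of $\cR$ and $\cF$ with $k$ indices $0$ remain $O(r^{2+k})$, and $W|_{z=0}$ remains trace-free. The first equation in~\eqref{GC} now gives $\hat b=\hat b(0)+O(\hat z)$, and the last one gives $\hat b(0)=-\hat P$.
\end{proof}

\subsection{Weyl-covariant derivatives}

Let $\cP\to\Sigma$ be the bundle whose points over $x$ consist of the $1$-jet at $x$ of a metric $e^{2\sigma}g$, an orthonormal frame for it, and a gauge frame. It carries the soldering form $\theta^A$, the gauge connection $\alpha$, and the contact form $\lambda=\dd\sigma-\sigma_i\,\dd x^i$. The normal Cartan connection~\cite{Kob} completes these to a coframe by forms $\omega_{AB}=-\omega_{BA}$ and $\phi_A$ such that
\begin{equation}\label{cartan}
\begin{gathered}
\dd\lambda=\theta^A\wedge\phi_A\,,\qquad \dd\theta^A+\omega^A{}_B\wedge\theta^B=\lambda\wedge\theta^A\,,\\
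\dd\omega_{AB}+\omega_{AC}\wedge\omega^C{}_B+\phi_A\wedge\theta_B+\theta_A\wedge\phi_B=\half w_{ABCD}\,\theta^C\wedge\theta^D\,,
\end{gathered}
\end{equation}
with $w$ trace-free. These equations determine $\omega$ and $\phi$, also after pullback to any manifold on which the $\theta^A$ stay independent. Indeed, the second equation fixes $\omega$ by Cartan's lemma. The third then fixes the vertical part of $\phi$, and its trace fixes the horizontal part.

The dual vector fields are defined by
\begin{equation}\label{df}
\dd f=\theta^A\nabla_Af+\phi^A\Gamma_Af+\lambda\Delta f-\omega\cdot f-[\alpha,f]
\end{equation}
for a tensor-valued function $f$ on $\cP$. Here a skew matrix $m$ acts by $(m\cdot v)_B=m_B{}^Cv_C$ on each index. Under $\delta g=2\sigma g$ the orthonormal components of $f$ change by $\sigma\Delta f+\partial^A\sigma\,\Gamma_Af$. In a fixed scale one has $\lambda=0$ and $\phi_A=-P_{AB}\theta^B$, so that
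\[
\nabla_Af=\nabla^g_Af+P_A{}^B\Gamma_Bf\,,
\]
where $\nabla^g$ is the Levi-Civita derivative twisted by $A$. Thus $\nabla_A$, $\Gamma_A$ and $\Delta$ are the vector fields of~\cite{GM}, evaluated on solutions of their gauge PDE and written in an orthonormal frame.

\section{Boundary system}\label{sec:system}

\subsection{Induced Einstein--Yang--Mills equations}

Let $i,k,\dots$ be coordinate indices on $\Sigma$, and let $\tf$ denote the trace-free part of a tangential tensor. We call
\begin{equation}\label{evol}
\tf\cE_{ik}=0\,,\qquad \cE_{00}=0\,,\qquad Y_i=0
\end{equation}
the \emph{evolution equations}. For their solutions we write $\cE^i{}_k=\varepsilon\,\delta^i_k$, $\mu_i=\cE_{0i}$ and $y=Y_0$.

\begin{prop}\label{prop:evol}
Let $g$ and $A$ be arbitrary, $\cT$ a trace-free symmetric tensor, and $\cJ$ a $1$-form with values in the adjoint bundle.
\begin{enumerate}
\item There is a unique AAdS field solving~\eqref{evol} with $\tf\tau^{[n]}=\cT$ and $j^{[n]}=\cJ$. Its coefficients are natural differential expressions in $g,A,\cT,\cJ$, polynomial in $\kappa$.
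\item Below order $n$ the series $\tau$ and $j$ contain only integer powers of $z$, no logarithms, and neither $\cT$ nor $\cJ$. If there is no logarithm at order $n$, there is none at any order.
\item One has $\varepsilon=O(z^{d/2+1})$, $\mu=\mu_*z^{d/2}+O(z^{(d+1)/2})$ and $y=y_*z^{d/2}+O(z^{(d+1)/2})$, with $\mu_*,y_*$ independent of $z$. The field solves~\eqref{EYM} if and only if $\mu_*=0$ and $y_*=0$.
\end{enumerate}
\end{prop}
The proof is given in Appendix~\ref{app:A}.

\subsection{Bulk fields on the Cartan bundle}

By Lemma~\ref{lem:scale}, the components of a bulk tensor are defined for each choice of scale and boundary frames. Let $L_A$ act on bulk tensors as the derivation
\[
L_Av_0=v_A\,,\qquad L_Av_B=-\eta_{AB}v_0\,.
\]
We also put $V_Af=C_A\cdot f-[j_A,f]$, where $(C_A)_{BD}=C_{ABD}$.

\begin{lemma}\label{lem:kin}
For any AAdS field, the components $f$ of any bulk tensor, with values in the trivial or adjoint bundle, are series of functions on $\cP$. Define series of vector fields $D_A,K_A$ on $\cP$ by
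\begin{equation}\label{jacobi}
K_A'=-D_A\,,\qquad D_A'=\tau_{AB}K^B-V_A\,,\qquad K_A|_{z=0}=\Gamma_A\,,\qquad D_A|_{z=0}=\nabla_A\,.
\end{equation}
Then
\begin{equation}\label{dict}
\nabla^G_0f=2z\pz f=-\Delta f\,,\qquad \nabla^G_Af=rD_Af+L_Af\,,\qquad K_Af=rL_Af\,.
\end{equation}
\end{lemma}
\begin{proof}
On the bundle of bulk orthonormal and gauge frames, let $e^a$ be the soldering form and $\omega_{ab}$ the Levi-Civita form. In terms of $u^A=\omega^A{}_0+e^A$ the structure equations are
\begin{equation}\label{bulk}
\begin{aligned}
\dd e^0&=u_A\wedge e^A\,,\qquad \dd e^A=-\omega^A{}_B\wedge e^B-(u^A-e^A)\wedge e^0\,,\\
\dd u^A&=-\omega^A{}_B\wedge u^B-u^A\wedge e^0+\half\cR^A{}_{0cd}\,e^c\wedge e^d\,,\\
\dd\omega_{AB}&=-\omega_{AC}\wedge\omega^C{}_B+u_A\wedge u_B-u_A\wedge e_B-e_A\wedge u_B+\half\cR_{ABcd}\,e^c\wedge e^d\,,
\end{aligned}
\end{equation}
together with $\dd\cA+\half[\cA,\cA]=\cF$.

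Take any smooth family of scales and boundary frames over an open set $U\subset\Sigma$. Let $M$ be the product of $U$ with the parameter space, so that there is a natural map $M\to\cP$. Each member of the family has its own $z$-lines and parallel frames, and these give a formal map from $M\times\{z\}$ to the bulk frame bundle. Pull the forms back to $M$ at constant $z$, and put $E^A=re^A$ and $\Phi^A=r^{-1}u^A$.

The image of $2z\pz$ is the geodesic vector field. On it $e^0=1$, while the other forms vanish. Contracting the structure equations with it gives $(e^0)'=0$ and
\begin{equation}\label{ode}
(E^A)'=\Phi^A\,,\qquad (\Phi^A)'=-\tau^A{}_BE^B\,,\qquad \omega_{AB}'=-C_{CAB}E^C\,,\qquad \cA'=j_CE^C\,.
\end{equation}
The construction in Lemma~\ref{lem:scale} gives $E^A=\theta^A+O(z)$, $\cA=\alpha+O(z)$ and $e^0=-\lambda+O(z)$. Hence $e^0=-\lambda$. The coefficients in~\eqref{ode} are $O(1)$, so $\Phi$ and $\omega$ also have limits at $z=0$. By~\eqref{bulk} these limits satisfy~\eqref{cartan} with $w=W|_{z=0}$, which is trace-free. They are therefore the pullbacks of the Cartan forms $\phi$ and $\omega$.

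Since~\eqref{ode} is linear, all our forms at any $z$ are linear combinations of forms pulled back from $\cP$. For the components of a bulk tensor, the definition of the covariant derivative gives
\begin{equation}\label{dfbulk}
\dd f=-\lambda\,\nabla^G_0f+E^A\,r^{-1}(\nabla^G_A-L_A)f+\Phi^A\,rL_Af-\omega\cdot f-[\cA,f]\,.
\end{equation}
So $f$ is constant along any path in $M$ that lies over one point of $\cP$. Two choices of scale and frames defining the same point of $\cP$ are joined by such a path. Hence $f$ is a series of functions on $\cP$.

In particular this holds for $\tau$, $C$ and $j$. Then~\eqref{ode} defines a $z$-dependent coframe $(\lambda,E,\Phi,\omega,\cA)$ on $\cP$. The forms $E$, $\Phi$, $\omega-\omega|_{z=0}$ and $\cA-\alpha$ are combinations of $\theta$ and $\phi$ alone. The vector fields dual to $\lambda,\omega,\cA$ therefore do not depend on $z$. Let $D_A$ and $K_A$ be dual to $E^A$ and $\Phi^A$. The system dual to~\eqref{ode} is~\eqref{jacobi}, and~\eqref{dfbulk} becomes~\eqref{dict}.
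\end{proof}

Applied to~\eqref{fields}, the last formula in~\eqref{dict} gives
\begin{equation}\label{K}
\begin{aligned}
K_A\tau_{BC}&=C_{BCA}+C_{CBA}\,,& K_AC_{BCD}&=-W_{ABCD}+2z(\eta_{AC}\tau_{BD}-\eta_{AD}\tau_{BC})\,,\\
K_Aj_B&=F_{AB}\,,& K_AF_{BC}&=2z(\eta_{AC}j_B-\eta_{AB}j_C)\,.
\end{aligned}
\end{equation}

\subsection{Boundary calculus}

In the statement, $\sI^2\tau$ means multiplication by the matrix $\tau$ followed by two integrations. In a series of vector fields, $\sI$ acts on the coefficients of the vector field and not on its argument.

\begin{theorem}[Boundary calculus with backreaction]\label{thm:main}
Let $d\geq4$ and $\kappa\in\mathbb R$. Consider the field of Proposition~\ref{prop:evol} with arbitrary data $(g,A,\cT,\cJ)$.
\begin{enumerate}
\item The vector fields of Lemma~\ref{lem:kin} are
\begin{equation}\label{closed}
K=\sum_{m\geq0}(-\sI^2\tau)^m\big(\Gamma-z\nabla+\sI^2V\big)\,,\qquad D=-K'\,.
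\end{equation}
In the scale $g$ put $N=\sum_{m\geq0}(-\sI^2\tau)^m(1-zP)$. Then $(g_z)_{BC}=\eta_{AD}N^A{}_BN^D{}_C$ and
\begin{equation}\label{DN}
D_A=(N^{-1})^B{}_A\Big(\nabla^g_B-(N')^C{}_BK_C-\sI(N^C{}_BV_C)\Big)\,.
\end{equation}

\item To all orders,
\begin{equation}\label{bianchi}
\begin{gathered}
C'_{CAB}=D_B\tau_{AC}-D_A\tau_{BC}\,,\qquad F'_{AB}=D_Aj_B-D_Bj_A\,,\\
W'_{ABCD}=D_DC_{CAB}-D_CC_{DAB}-(\eta\wedge\tau)_{ABCD}\,.
\end{gathered}
\end{equation}
Modulo $O(z^{n+1})$ one has $\tr\tau=s$ and
\begin{align}
(d-4-2z\pz)\,\tau_{BC}&=D^AC_{CBA}-2(zs_{BC})'-\eta_{BC}\,s+2zD_Cs_B\,,\label{tau}\\
(d-4-2z\pz)\,j_B&=D^AF_{AB}\,.\label{j}
\end{align}

\item The field solves the EYM equations if and only if
\begin{equation}\label{cons}
\cO_B\equiv\big(D^A\tau_{AB}-D_Bs+2(zs_B)'\big)^{[n]}=0\,,\qquad \cY\equiv\big(D^Aj_A\big)^{[n]}=0\,.
\end{equation}
Thus AAdS solutions are in bijection with data subject to~\eqref{cons}. On a solution all the equations of item~2 hold to all orders. With~\eqref{K} and~\eqref{DN} they determine every coefficient recursively.

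\item Let $\cO_{BC}$ and $\cY_B$ be the coefficients of $z^n$ on the right-hand sides of~\eqref{tau} and~\eqref{j}. They depend only on $g$ and $A$, and $\cO_{BC}$ is symmetric and trace-free. The parts of order $n$ of $\tau$ and $j$ are
\begin{equation}\label{ordern}
z^n\Big(\cT_{BC}+\tfrac1d\,\eta_{BC}s^{[n]}-\half\cO_{BC}\log z\Big)\,,\qquad z^n\Big(\cJ_B-\half\cY_B\log z\Big)\,.
\end{equation}
The field has no logarithms if and only if $\cO_{BC}=0$ and $\cY_B=0$.

\item The tensors $\cO_{BC}$ and $\cY_B$ are Weyl covariant, of weights $-d$ and $1-d$. The subleading fields transform according to
\begin{equation}\label{weyl}
\begin{aligned}
\Delta\cT_{BC}&=-d\,\cT_{BC}+\cO_{BC}\,,&\Gamma_A\cT_{BC}&=\tf\big(C_{BCA}+C_{CBA}+(\sI D_A)\tau_{BC}\big)^{[n]}\,,\\
\Delta\cJ_B&=(1-d)\cJ_B+\cY_B\,,&\Gamma_A\cJ_B&=\big(F_{AB}+(\sI D_A)j_B\big)^{[n]}\,,
\end{aligned}
\end{equation}
where $\tf$ refers to the indices $B,C$.
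\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 1.} By~\eqref{jacobi} we have $K''=-\tau K+V$, that is, $K=\Gamma-z\nabla+\sI^2V-\sI^2\tau K$. The operator $\sI^2\tau$ raises the order by two, so iteration gives~\eqref{closed}. In the scale $g$ we have $E''=-\tau E$ with initial values $\theta$ and $-P\theta$. Hence $E=N\theta$, which gives the formula for $g_z$. Integrating the last two equations of~\eqref{ode} and substituting in~\eqref{dfbulk} yields
\[
\theta^B\nabla^g_Bf=E^AD_Af+(E^A)'K_Af+\sI(E^AV_A)f\,.
\]
This is~\eqref{DN}.

\emph{Item 2.} We rewrite the Bianchi identities using~\eqref{dict} and~\eqref{K}. The identities
\begin{gather*}
\nabla^G_0\cF_{AB}=\nabla^G_A\cF_{0B}-\nabla^G_B\cF_{0A}\,,\qquad
\nabla^G_0\cR_{C0AB}=\nabla^G_A\cR_{C00B}-\nabla^G_B\cR_{C00A}\,,\\
\nabla^G_0\cR_{ABCD}=\nabla^G_C\cR_{AB0D}-\nabla^G_D\cR_{AB0C}
\end{gather*}
become, respectively,
\begin{align*}
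(2+2z\pz)F_{AB}&=2z(D_Aj_B-D_Bj_A)+2F_{AB}\,,\\
(3+2z\pz)C_{CAB}&=2z(D_B\tau_{AC}-D_A\tau_{BC})+3C_{CAB}\,,\\
(2+2z\pz)W_{ABCD}&=2z\big(D_DC_{CAB}-D_CC_{DAB}-(\eta\wedge\tau)_{ABCD}\big)+2W_{ABCD}\,.
\end{align*}
In the second line we used $C_{[ABC]}=0$. This proves~\eqref{bianchi}. In the same way
\begin{equation}\label{YY}
Y_B=r^3\big(D^AF_{AB}-(d-4-2z\pz)j_B\big)\,,\qquad Y_0=-r^4D^Aj_A\,.
\end{equation}

Let $r^4\bar s_{AB}$, $r^5\bar s_A$ and $r^4\bar s$ be the components of $\bar S=\Ric+d\,G=S+\cE$. Taking the trace of $\cR$ gives
\[
\tr\tau=\bar s\,,\qquad C^A{}_{AB}=2z\bar s_B\,,\qquad W^A{}_{BAC}=2z(\bar s_{BC}-\tau_{BC})\,.
\]
Hence $K^AC_{CBA}=2z(\bar s_{BC}-d\,\tau_{BC})$ and $K^A\tau_{AB}=-2z\bar s_B$. Now consider the contracted Bianchi identity $\nabla^{G\,a}\cR_{abce}=\nabla^G_c\bar S_{eb}-\nabla^G_e\bar S_{cb}$. Its components $(b,c,e)=(B,0,C)$ and $(0,0,B)$ are
\begin{align}
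(4-d+2z\pz)\tau_{BC}+D^AC_{CBA}+\bar s_{BC}&=(3+2z\pz)\bar s_{BC}-2zD_C\bar s_B+\eta_{BC}\bar s\,,\label{cb1}\\
\bar s_B-D^A\tau_{AB}&=(3+2z\pz)\bar s_B-D_B\bar s\,.\label{cb2}
\end{align}

By Proposition~\ref{prop:evol} we have $\cE_{AB},\cE_{00}=O(r^{d+2})$, $\cE_{0A},Y_A=O(r^{d+1})$ and $Y_0=O(r^d)$. These estimates are preserved by the change of frame in Lemma~\ref{lem:scale}, so they hold on all of $\cP$. Thus $\bar s_{AB}-s_{AB}$ and $\bar s-s$ are $O(z^{n+1})$, while $\bar s_A-s_A=O(z^n)$. Now~\eqref{cb1} gives~\eqref{tau}, and~\eqref{YY} gives~\eqref{j}.

\emph{Item 3.} In the scale $g$ we have $\bar s_B-s_B=\mu_B/(4z^2)$. The parts of order $n$ of~\eqref{cb2} and~\eqref{YY} therefore give
\begin{equation}\label{star}
\cO_B=-\tfrac{d-2}{4}\,\mu_*{}_B\,,\qquad \cY=-\tfrac14\,y_*\,.
\end{equation}
Proposition~\ref{prop:evol} now gives the bijection. On a solution $\bar S=S$ and $Y=0$, so there are no error terms.

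Suppose that all five series are known below order $p>0$. Then~\eqref{bianchi} gives $C$, $W$ and $F$ at order $p$. By~\eqref{source}, \eqref{K} and~\eqref{DN}, the right-hand sides of~\eqref{tau} and~\eqref{j} at order $p$ involve $\tau$ and $j$ only at orders $\leq p-1$. The operator $d-4-2z\pz$ is bijective on parts of order $p\neq n$, so $\tau$ and $j$ are determined at such orders. The same argument applies at $p=0$, where $C$, $W$, $F$ are given by the boundary curvatures. Order $n$ is covered by item~4.

\emph{Item 4.} By the previous paragraph and Proposition~\ref{prop:evol}, the right-hand sides at order $n$ contain no logarithms and no $\cT$ or $\cJ$. The same is true of $s$ at order $n$. Since $(d-4-2z\pz)(z^n\log z)=-2z^n$, we obtain~\eqref{ordern}. The tensor $\cO_{BC}$ is symmetric because $\tau$ is, and it is trace-free because $\tr\tau=s$ at order $n$. The last claim follows from Proposition~\ref{prop:evol}.

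\emph{Item 5.} Equations~\eqref{dict} and~\eqref{jacobi} give
\[
\Delta\tau=-(4+2z\pz)\tau\,,\qquad \Delta j=-(3+2z\pz)j\,,\qquad \Gamma_A=K_A+\sI D_A\,.
\]
Insert~\eqref{K} and~\eqref{ordern}. The coefficients of $z^n$ give~\eqref{weyl}. The series $\Gamma_A\tau$ and $\Gamma_Aj$ have no logarithm at order $n$. Hence the coefficients of $z^n\log z$ show that $\cO_{BC}$ and $\cY_B$ are annihilated by $\Gamma_A$ and have the stated weights.
\end{proof}

Expanding~\eqref{closed} with $\sI^2z^{p-2}=z^p/(p(p-1))$ gives each vector field without recursion.
\begin{cor}\label{cor:D}
Put $X_0=\Gamma$, $X_1=-\nabla$ and $X_p=V^{[p-2]}/(p(p-1))$ for $p\geq2$. For integers $0\leq p<n+1$,
\[
D^{[p]}=(p+1)\sum_{m\geq0}\ \sum_{p_0,\dots,p_m}(-1)^{m+1}\,
\frac{\tau^{[p_m-p_{m-1}-2]}\cdots\tau^{[p_1-p_0-2]}\,X_{p_0}}{\prod_{i=1}^m p_i(p_i-1)}\,.
\]
The inner sum is over integers with $p_0\geq0$, $p_i-p_{i-1}\geq2$ and $p_m=p+1$.
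\end{cor}
For instance, $D^{[1]}=\tau^{[0]}\Gamma-V^{[0]}$ and $2D^{[2]}=\tau^{[1]}\Gamma-\tau^{[0]}\nabla-V^{[1]}$.

\begin{remark}\label{rem:GM}
Set $\kappa=0$, and put $T=r^2\tau$ and $J_{ABC}=rC_{CBA}$. Then~\eqref{tau} and the first equation of~\eqref{bianchi} read
\[
(d-2-r\partial_r)T_{BC}=rD^AJ_{ABC}\,,\qquad (r\partial_r-1)J_{ABC}=r(D_AT_{BC}-D_BT_{AC})\,,
\]
while~\eqref{jacobi} reads $\partial_rK=-rD$ and $r\partial_rD=TK-r^2V$. The $r$-derivatives of orders $\leq d-3$ at $r=0$ give the recursions and initial values of the boundary calculus in~\cite[Section~4.5]{GM}, in the normalisation $\tilde\Lambda=1$. The YM calculus of~\cite[Section~6.3]{GM} is obtained in the same way from $rj$ and $F$. For even $d$ the obstructions of~\cite{GM} equal $2^{-n}(d-3)!\,\cO_{AB}$ and $2^{-n}(d-4)!\,\cY_B$ at $\kappa=0$.
\end{remark}

\section{Boundary structure of Einstein--Yang--Mills theory}\label{sec:structure}

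In the formulas of this section that contain no series in $z$, the symbols $W$, $C$, $F$ denote the boundary curvatures. We put $H_{AB}=\ip{F_{AC}}{F_B{}^C}$ and write $B_{BC}=\nabla^AC_{CBA}$ for the Bach tensor.

\subsection{Odd-dimensional boundary}

\begin{prop}\label{prop:odd}
For odd $d$ one has $\cO_{AB}=0$ and $\cY_B=0$. The fields $\cT$ and $\cJ$ are Weyl covariant, and
\[
\cO_B=\nabla^{g\,A}\cT_{AB}+(d-2)\kappa\ip{\cJ^A}{F_{BA}}\,,\qquad \cY=\nabla^{g\,A}\cJ_A\,.
\]
\end{prop}
\begin{proof}
Here $n$ is not an integer. Non-integer powers first occur at order $n$ in $\tau$, $j$ and $s_A$. In $C$, $W$, $F$, $D$, $s_{AB}$ and $s$ they first occur at order $n+1$. The claims are now read off from items~3--5 of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Even-dimensional boundary}

We begin with the lowest dimensions. The computations for $d=6$ and $d=8$ are in Appendix~\ref{app:B}.

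\begin{example}
For $d=4$, equations~\eqref{tau} and~\eqref{j} at $z=0$ give the familiar Bach--Yang--Mills system
\[
\cO_{BC}=B_{BC}-2\kappa\big(H_{BC}-\tfrac14\eta_{BC}|F|^2\big)\,,\qquad \cY_B=\nabla^AF_{AB}\,.
\]
\end{example}

\begin{example}\label{ex:6}
For $d=6$ the current $\cY_B$ does not depend on $\kappa$. Put
\[
j_B=\half\nabla^AF_{AB}\,,\qquad \dot F_{AB}=\nabla_Aj_B-\nabla_Bj_A\,,\qquad \beta_{AB}=-H_{AB}+\tfrac3{20}\eta_{AB}|F|^2\,.
\]
Then
\begin{multline*}
\cO_{BC}=\cO_{BC}\big|_{\kappa=0}+\kappa\Big(\nabla^A\nabla_A\beta_{BC}+\tfrac1{10}\nabla_B\nabla_C|F|^2+2W_{DCAB}\beta^{AD}+4\nabla_{(B}\ip{j^D}{F_{C)D}}\\
-8\ip{\dot F_{(B}{}^D}{F_{C)D}}-8\ip{j_B}{j_C}+\eta_{BC}\ip{\dot F_{AD}}{F^{AD}}\Big)\,.
\end{multline*}
\end{example}

\begin{example}\label{ex:8}
For $d=8$ the higher conformal YM equation of~\cite{GM} is modified:
\[
\cY_B=\cY_B\big|_{\kappa=0}+\kappa\,\nabla^A\Big(\tfrac17|F|^2F_{AB}-\half H_{AC}F^C{}_B+\half H_{BC}F^C{}_A\Big)\,.
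\]
In the normalisation of~\eqref{var} below, the new term is the gradient of $\kappa^2\big(\frac1{14}|F|^4-\half H_{AB}H^{AB}\big)$.
\end{example}

\begin{example}\label{ex:exact}
Let $d\geq4$ be arbitrary. Suppose that $P=\nu g$, $\nabla^{g\,A}F_{AB}=0$ and $H_{AB}=\frac1d|F|^2\eta_{AB}$, with $\nu$ and $|F|^2$ constant. Put
\[
A_z=A\,,\qquad g_z=a^2g\,,\qquad a^2=(1-\nu z)^2+cz^2\,,\qquad c=\frac{\kappa|F|^2}{2d(d-1)}\,.
\]
In~\eqref{A1} the quantities $\tf\cE_{ik}$, $Y_i$, $\mu$ and $y$ vanish at once. The equation $\cE_{00}=0$ reads $a^3a''=c$, and it holds. By Proposition~\ref{prop:evol} this is a solution without logarithms. So $\cO_{AB}=0$ and $\cY_B=0$ for every $\kappa$. This is a coupled counterpart of the theorem of~\cite{BGKW}.
\end{example}

We now turn to general even $d$. With $N$ as in Theorem~\ref{thm:main}, define
\begin{equation}\label{L}
\cL=\Big(\det N\,\Big(d+\frac{2\kappa z^2q}{d-1}\Big)\Big)^{[d/2]}\,.
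\end{equation}
The series $\tau$ enters $\cL$ at order $n$ only through its trace, and $j$ enters only below order $n$. So $\cL$ depends only on $g$ and $A$.

\begin{theorem}\label{thm:ward}
Let $d\geq4$ be even.
\begin{enumerate}
\item For compactly supported variations,
\begin{equation}\label{var}
\delta\int\cL\,\mathrm{vol}_g=\int\Big(\frac{2}{d-2}\,\cO^{ik}\delta g_{ik}-4\kappa\ip{\cY^i}{\delta A_i}\Big)\mathrm{vol}_g\,.
\end{equation}
\item There are a natural symmetric tensor $t_{AB}(g,A)$ and a natural current $\mathsf j_A(g,A)$, polynomial in $\kappa$, such that $\mathbf T=\cT+t$ and $\mathbf J=\cJ+\mathsf j$ satisfy
\begin{equation}\label{ward}
\cO_B=\nabla^{g\,A}\mathbf T_{AB}+(d-2)\kappa\ip{\mathbf J^A}{F_{BA}}\,,\qquad \cY=\nabla^{g\,A}\mathbf J_A\,.
\end{equation}
These identities hold whether or not the obstruction equations are satisfied.
\end{enumerate}
\end{theorem}
\begin{proof}
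Take the field of Proposition~\ref{prop:evol} with $\cT=0$ and $\cJ=0$. It depends locally and naturally on $(g,A)$. Let a dot denote $2z\pz$. Put $\gamma=g_z/2z$ and $k=\half\gamma^{-1}\dot\gamma=-1+2zb$, and define
\begin{align*}
L&=\sqrt{|\gamma|}\,\Big(R^\gamma+(\tr k)^2-\tr k^2+d(d-1)-\tfrac\kappa2|\cF|^2\Big)\,,\\
\Theta&=\int_\Sigma\sqrt{|\gamma|}\,\Big((\gamma^{il}\tr k-k^{il})\,\delta\gamma_{il}-2\kappa\gamma^{il}\ip{\dot A_{z\,i}}{\delta A_{z\,l}}\Big)\,.
\end{align*}
Here $\sqrt{|\gamma|}=(2z)^{-d/2}\det N\sqrt{|g|}$.

\emph{Item 1.} The density $L$ is the EYM Lagrangian density plus $2(\sqrt{|\gamma|})\,\ddot{}$\,. Its Euler--Lagrange expressions are therefore the tangential field equations, and $\Theta$ is its boundary term. Since $Y_i=0$ and $\varepsilon=O(z^{d/2+1})$, we get
\begin{equation}\label{first}
\delta\int L=\dot\Theta+O(z)\,.
\end{equation}
We compare the coefficients of $z^0$.

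The series $\det N$ has no logarithm up to and including order $d/2$, because $\cO_{AB}$ is trace-free. So $(\sqrt{|\gamma|})\,\ddot{}$ has no part of order $0$. By the trace of $\cE$, the EYM Lagrangian equals $-2d-\frac{\kappa}{d-1}|\cF|^2+O(z^{d/2+1})$, and $|\cF|^2=4z^2q$. Hence $L^{[0]}=-2^{1-d/2}\cL\sqrt{|g|}$.

On the other side, $\dot\Theta^{[0]}$ is twice the coefficient of $z^0\log z$ in $\Theta$. The integrand of $\Theta$ is
\[
2(1-d)\,\delta\sqrt{|\gamma|}+2z\sqrt{|\gamma|}\,\tr\big((\tr b-b)\,g_z^{-1}\delta g_z\big)-8\kappa z^2\sqrt{|\gamma|}\,g_z^{il}\ip{j_i}{\delta A_{z\,l}}\,.
\]
By~\eqref{GC} and~\eqref{ordern}, the first logarithms in $b$ and $j$ are $\frac{1}{d-2}\cO_{AB}\,z^{n+1}\log z$ and $-\half\cY_B\,z^n\log z$. No other logarithm contributes at order $0$. The required coefficient is therefore
\[
2^{-d/2}\int\Big(-\frac{2}{d-2}\,\cO^{ik}\delta g_{ik}+4\kappa\ip{\cY^i}{\delta A_i}\Big)\mathrm{vol}_g\,.
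\]
Substituting in~\eqref{first} gives~\eqref{var}.

\emph{Item 2.} The integrand of $\Theta^{[0]}$ is a natural linear differential expression in $\delta g$ and $\delta A$. We integrate by parts and define $t$ and $\mathsf j$ by
\begin{equation}\label{tj}
\Theta^{[0]}=2^{3-d/2}\int\Big(\frac{t^{ik}\delta g_{ik}}{2(d-2)}-\kappa\ip{\mathsf j^i}{\delta A_i}\Big)\mathrm{vol}_g\,.
\end{equation}
The coefficient of $\delta A$ is polynomial in $\kappa$. It vanishes at $\kappa=0$, where $g_z$ does not depend on $A$. So it is divisible by $\kappa$, as~\eqref{tj} requires.

Now take $\delta g=\pounds_Xg$ and $\delta A=i_XF+\nabla^g\epsilon$, with $X$ and $\epsilon$ compactly supported. By naturality the bulk fields change under the same infinitesimal bundle automorphism. That is, $\delta\gamma=\pounds_X\gamma$ and $\delta A_z=i_XF_z+\dd_{A_z}\epsilon_z$, where $F_z$ is the curvature of $A_z$ and $\epsilon_z=\epsilon+i_X(A_z-A)$. Integrating by parts and using~\eqref{A1}, we find
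\[
\Theta=2\int\sqrt{|\gamma|}\,\big(X^i\mu_i-\kappa\ip{y}{\epsilon_z}\big)\,.
\]
By~\eqref{star} it follows that
\[
\Theta^{[0]}=2^{3-d/2}\int\Big(-\frac{X^B\cO_B}{d-2}+\kappa\ip{\cY}{\epsilon}\Big)\mathrm{vol}_g\,.
\]
Insert the same variation in~\eqref{tj}, integrate by parts, and compare the coefficients of $X$ and $\epsilon$. This proves~\eqref{ward} for $\cT=0$, $\cJ=0$. In the second identity a factor $\kappa$ is cancelled, which is allowed because both sides are polynomial in $\kappa$. The form $\ip{\cdot}{\cdot}$ is assumed nondegenerate here, as it is for any Lagrangian YM theory.

Finally, by~\eqref{K} and~\eqref{DN}, the data $\cT$ and $\cJ$ enter~\eqref{cons} only through $\nabla^{g\,A}\tau^{[n]}_{AB}$, $2(n+1)s_B^{[n]}$ and $\nabla^{g\,A}j_A^{[n]}$. Since $2(n+1)=d-2$, this gives~\eqref{ward} in general.
\end{proof}

The next statement shows that backreaction affects the boundary equations in every dimension where weights permit it.

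\begin{prop}\label{prop:degree}
Let $d$ be even and $g$ Riemannian. Let the gauge group be compact and of positive dimension, with $\ip{\cdot}{\cdot}$ positive definite. As natural tensors, $\cO_{AB}$ and $\cY_B$ have degrees exactly $\lfloor d/4\rfloor$ and $\lfloor d/4\rfloor-1$ in $\kappa$. In particular, $\cY_B$ depends on $\kappa$ if and only if $d\geq8$.
\end{prop}
\begin{proof}
By~\eqref{source} and induction, a monomial of degree $m$ in $\kappa$ contains at least $2m$ factors of $F$ or its derivatives if it occurs in $\tau$, $C$ or $W$. It contains at least $2m+1$ such factors if it occurs in $j$ or $F$. Under constant rescalings each factor has weight at most $-2$. Hence $4m\leq d$ for $\cO_{AB}$ and $4m+2\leq d-1$ for $\cY_B$. These are the upper bounds.

For the lower bounds put $m=\lfloor d/4\rfloor$, and let $\cL_m$ be the coefficient of $\kappa^m$ in $\cL$. Restrict to a subgroup $U(1)$. Let $\Sigma$ be a product of $d/2$ round $2$-spheres with squared radii $t_i$, each carrying the same nonzero uniform flux. The Gauss curvatures are $1/t_i$, and the field strengths $f_i$ are proportional to $1/t_i$.

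The scalar $\cL_m$ is a polynomial in these quantities. It is even in each $f_i$, by reflection in the $i$-th sphere, and it vanishes when all $f_i$ vanish. The volume is proportional to $\prod t_i$. So every monomial in $\int\cL_m\mathrm{vol}_g$ contains a negative power of some $t_i$, and the integral is either zero or non-constant in the $t_i$.

When all $t_i=1$ we are in the situation of Example~\ref{ex:exact}, with $\nu\neq0$. There $\cL=d\,(a^d+4cz^2a^{d-4})^{[d/2]}$. The coefficient of $c^m$ in this expression is $d$ times the coefficient of $z^{d/2-2m}$ in
\[
\binom{d/2}{m}(1-\nu z)^{d-2m}+4\binom{d/2-2}{m-1}(1-\nu z)^{d-2m-2}\,.
\]
The first term contributes a positive multiple of $(-\nu)^{d/2-2m}$ and the second a non-negative one. So the integral is nonzero, hence non-constant. By~\eqref{var} the coefficient of $\kappa^m$ in $\cO_{AB}$ is nonzero.

Suppose that the coefficient of $\kappa^{m-1}$ in $\cY_B$ vanished identically. By~\eqref{var}, the integral $\int\cL_m\mathrm{vol}_g$ would then be independent of the connection for every $g$, and so would its gradient with respect to $g$. The connection can be made flat near any given point, and the gradient vanishes there. It would thus vanish everywhere, which is a contradiction.
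\end{proof}

\subsection{Solution space of the boundary theory}

For $\kappa=0$, Theorem~\ref{thm:ward} shows that $\cJ=-\mathsf j$ solves the Gauss law on any manifold. The coupled constraints require a global argument, because $t$ need not be trace-free. We use two classical facts.
\begin{itemize}
\item If an operator on a closed manifold has injective symbol, then the image of its formal adjoint on smooth sections is the orthogonal complement of its kernel~\cite{BE}.
\item The conformal group of a closed connected Riemannian manifold is compact, unless the manifold is conformally the round sphere~\cite{LF,Ob}.
\end{itemize}
The way the second fact is used is borrowed from~\cite{BoEz}.

\begin{cor}\label{cor:exist}
Let $(\Sigma,g)$ be a closed connected Riemannian manifold of dimension $d\geq4$. Let the gauge group be compact, with $\ip{\cdot}{\cdot}$ positive definite. For every $\kappa$ and every connection $A$ there is a formal AAdS solution of the EYM equations with leading fields $(g,A)$. It has no logarithms if and only if $\cO_{AB}=0$ and $\cY_B=0$.
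\end{cor}
\begin{proof}
The last claim is item~4 of Theorem~\ref{thm:main}. For odd $d$ take $\cT=0$ and $\cJ=0$. Let $d$ be even, and assume first that $\kappa\neq0$. By Lemma~\ref{lem:scale} we may work in any scale. The operator
\[
\mathsf P(X,\epsilon)=\big(\tf\nabla^g_{(A}X_{B)}\,,\ i_XF+\nabla^g\epsilon\big)
\]
has injective symbol. By~\eqref{ward},
\[
\int\big(X^B\cO_B-(d-2)\kappa\ip{\epsilon}{\cY}\big)=\int\big(-\mathbf T^{AB}\nabla^g_AX_B+(d-2)\kappa\ip{\mathbf J}{i_XF+\nabla^g\epsilon}\big)\,.
\]
So, up to nonzero constants, the constraints are an inhomogeneous equation for $\mathsf P^*(\cT,\cJ)$. It is solvable if and only if $\int\tr t\ \mathrm{div}X=0$ for all $(X,\epsilon)\in\ker\mathsf P$. It is therefore enough to find a scale in which all such $X$ are Killing fields.

The flow of such an $X$ is conformal and preserves $A$ up to gauge. Hence it lies in the closed group $\mathsf H$ of conformal maps preserving the conformally invariant measure $|F|^{d/2}\mathrm{vol}_g$. If $\mathsf H$ is compact, averaging over it gives the required scale.

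If $\Sigma$ is not the conformal sphere, then $\mathsf H$ is compact. If it is the sphere and $F\not\equiv0$, then $\mathsf H$ is again compact. Indeed, a divergent sequence of M\"obius maps has a subsequence converging to a constant away from one point. An invariant nonzero measure with continuous density would then be a point mass, which is impossible. On the sphere with $F\equiv0$, Example~\ref{ex:exact} supplies a solution.

For $\kappa=0$ take $\cJ=-\mathsf j$, and obtain $\cT$ from the case of the trivial gauge group.
\end{proof}

\section{Conclusions}

The boundary calculus of~\cite{GM} extends to the coupled EYM system and to all orders, and its vector fields are the solution of a Jacobi equation. The boundary theory keeps its triangular structure. The leading fields obey equations that come from the action~\eqref{L}. After a local shift, the subleading fields obey the ordinary Ward identities. When the leading fields are off shell, the obstruction tensors appear as the inhomogeneous terms in the Weyl transformations~\eqref{weyl}.

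Lemma~\ref{lem:kin} and the identities~\eqref{cb1} and~\eqref{cb2} do not depend on the form of the source. They are thus available for other matter whose stress tensor decays equally fast. We have not studied such models, nor the convergence of the series.

\appendix

\section{Proof of Proposition~\ref{prop:evol}}\label{app:A}

In this appendix $\nabla$ is the Levi-Civita derivative of $g_z$ twisted by $A_z$, and indices are moved with $g_z$. Equations~\eqref{GC} and the YM equation give
\begin{equation}\label{A1}
\begin{aligned}
\cE^i{}_k&=2z\big(\Ric(g_z)+(d-2-2z\pz)b+(1-2zb)\tr b\big)^i{}_k-4z^2s^i{}_k\,,\\
\cE_{00}&=-4z^2\big(\tr(b'+b^2)+s\big)\,,\\
Y_i&=2z\big(\nabla^kF_{ki}-(d-4-2z\pz)j_i+2z\,j_i\tr b-4z\,b_i{}^kj_k\big)\,,\\
\mu_i&=2z\big(\nabla_kb^k{}_i-\nabla_i\tr b\big)-4z^2s_i\,,\qquad y=-4z^2\nabla^ij_i\,.
\end{aligned}
\end{equation}
In the first line $\cE^i{}_k$ is an endomorphism, with the index raised by $G$. Its part of order $1$ vanishes exactly when $b(0)=-P$.

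\emph{Evolution.} Suppose that $\tf\cE^i{}_k$ and $\cE_{00}$ are $O(z^{p+2})$ and that $Y_i=O(z^{p+1})$. For $p=0$ this holds for $g_z=g-2zP$ and $A_z=A$. Add a term of order $p+2$ to $g_z$ and a term of order $p+1$ to $A_z$. To leading order, $b$ changes by an arbitrary symmetric term $\delta b$ of order $p+1$, and $j$ by an arbitrary term $\delta j$ of order $p$. The three error terms change by
\[
2z(d-2-2z\pz)\tf\delta b\,,\qquad -4z^2\tr\delta b'\,,\qquad -2z(d-4-2z\pz)\delta j\,,
\]
up to higher orders. In particular, the changes in $s$ and $s_{ik}$ are $O(z^{p+1})$ and do not contribute.

The second of these operators is always bijective, and the other two are bijective for $p\neq n$. For $p=n$ they are surjective, and their kernels consist of the terms without logarithms. By~\eqref{GC}, these kernels are parametrised by $\tf\tau^{[n]}$ and $j^{[n]}$. Induction on $p\in\half\mathbb Z_{\geq0}$ proves item~1. A step with $p\neq n$ creates no logarithm and no new exponent unless one is already present in the error term. This proves item~2.

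\emph{Constraints.} Every AAdS field satisfies
\[
\nabla^{G\,a}Y_a=0\,,\qquad \nabla^{G\,a}\big(\cE_{ab}-\half G_{ab}\tr\cE\big)=-\kappa\ip{Y^c}{\cF_{bc}}\,.
\]
Put $h=-d+2z\tr b$. For a solution of~\eqref{evol} these identities become
\begin{gather*}
(2z\pz+h)\,y=0\,,\qquad \Big(2z\pz+\frac{2h}{d}\Big)\varepsilon=\frac{4z}{d}\,\nabla^i\mu_i\,,\\
(2z\pz+h)\,\mu_i=\frac{d-2}{2}\,\partial_i\varepsilon+2\kappa z\ip{y}{j_i}\,.
\end{gather*}
The kernel of $2z\pz-d$ on series consists of the $z$-independent multiples of $z^{d/2}$. So $y$ has the stated form, and $y_*=0$ implies $y=0$.

Next, $\varepsilon=O(z^2)$, and $2z\pz-2$ is injective at orders $\geq2$. Thus $\mu=O(z^p)$ implies $\varepsilon=O(z^{p+1})$. Suppose that $\mu\neq0$ has leading order $p$, and that either $p\leq d/2$ or $y=0$. Then the right-hand side of the last equation is $O(z^{p+1})$. The leading part of $\mu$ is therefore annihilated by $2z\pz-d$, so $p=d/2$ and this part has no logarithm. This gives the stated forms of $\mu$ and $\varepsilon$. It also shows that $\mu_*=0$ and $y_*=0$ force $\mu=0$, and then $\varepsilon=0$. The converse is immediate. \qed

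\section{Derivation of Examples~\ref{ex:6} and~\ref{ex:8}}\label{app:B}

We omit the superscript $[0]$. For $d>4$, equations~\eqref{tau} and~\eqref{j} at order $0$ give
\[
\tau_{AB}=\frac{B_{AB}}{d-4}+\kappa\beta_{AB}\,,\qquad
\beta_{AB}=\frac1{d-4}\Big(-2H_{AB}+\frac{3\,\eta_{AB}|F|^2}{2(d-1)}\Big)\,,\qquad j_B=\frac{\nabla^AF_{AB}}{d-4}\,.
\]
By~\eqref{bianchi}, $C^{[1]}_{CAB}=\nabla_B\tau_{AC}-\nabla_A\tau_{BC}$ and $F^{[1]}_{AB}=\nabla_Aj_B-\nabla_Bj_A$. From $\Gamma=K+\sI D$ we get
\begin{gather*}
\Gamma_CF_{AB}=0\,,\qquad \Gamma_Cj_B=F_{CB}\,,\qquad \Gamma_DC_{CBA}=W_{DCAB}\,,\\
\Gamma_CF^{[1]}_{AB}=\nabla_CF_{AB}+2\eta_{CB}j_A-2\eta_{CA}j_B\,.
\end{gather*}
In particular, $(D^AF_{AB})^{[1]}=\nabla^AF^{[1]}_{AB}-V^AF_{AB}$ does not depend on $\kappa$. This expression is $\cY_B$ for $d=6$ and $2j_B^{[1]}$ for $d=8$.

\emph{The case $d=6$.} Equation~\eqref{tau} gives
\[
\cO_{BC}=\nabla^AC^{[1]}_{CBA}+\tau^{AD}W_{DCAB}-V^AC_{CBA}-4s^{[1]}_{BC}-\eta_{BC}s^{[1]}+2\nabla_Cs_B\,.
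\]
The $\kappa$-dependent part of the first three terms is
\[
\kappa\big(\nabla^A\nabla_A\beta_{BC}-\nabla^A\nabla_B\beta_{AC}+\beta^{AD}W_{DCAB}\big)\,.
\]
Since $\Gamma\beta=0$, we have $\nabla^A\nabla_B\beta_{AC}=\nabla_B\nabla^A\beta_{AC}-W_{DCAB}\beta^{AD}$. The Bianchi identity for $F$ gives $\nabla^A\beta_{AC}=-\frac1{10}\nabla_C|F|^2-2\ip{j^D}{F_{CD}}$. Finally, by~\eqref{source},
\[
-4s^{[1]}_{BC}-\eta_{BC}s^{[1]}=\kappa\Big(-8\ip{F^{[1]}_{(B}{}^D}{F_{C)D}}-8\ip{j_B}{j_C}+\eta_{BC}\ip{F^{[1]}_{AD}}{F^{AD}}\Big)\,.
\]
Adding these terms gives Example~\ref{ex:6}.

\emph{The case $d=8$.} Here
\[
\cY_B=\nabla^AF^{[2]}_{AB}+D^{[1]A}F^{[1]}_{AB}+D^{[2]A}F_{AB}\,,\qquad
F^{[2]}_{AB}=\nabla_{[A}j^{[1]}_{B]}+D^{[1]}_{[A}j_{B]}\,.
\]
By Corollary~\ref{cor:D}, the coefficients of $\kappa$ in the three terms of $\cY_B$ are
\begin{gather*}
\half\nabla^A\big(\beta_{AC}F^C{}_B-\beta_{BC}F^C{}_A\big)\,,\qquad
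\beta^{AC}\nabla_CF_{AB}+2\beta_B{}^Aj_A-2j_B\tr\beta\,,\\
-\half\beta^{AC}\nabla_CF_{AB}+\half\big(\nabla^A\beta_{AD}-\nabla_D\tr\beta\big)F^D{}_B-\half F^{AD}\nabla_D\beta_{AB}\,,
\end{gather*}
and there are no higher powers of $\kappa$. Since $\nabla^AF_{AB}=4j_B$, their sum is
\[
\nabla^A\big(\beta_{AC}F^C{}_B-\beta_{BC}F^C{}_A-\half F_{AB}\tr\beta\big)\,.
\]
Inserting $\beta=-\half H+\frac3{56}\eta|F|^2$ and $\tr\beta=-\frac1{14}|F|^2$ gives Example~\ref{ex:8}.

As a check, evaluate the quartic Lagrangian of Example~\ref{ex:8} on the fields of Example~\ref{ex:exact}. It equals $\kappa^2|F|^4/112$, which agrees with the term $112\,c^2$ of~\eqref{L}.

\begin{thebibliography}{99}\small
\bibitem{GM} M.~Grigoriev and M.~Markov, \emph{Boundary structure of gauge fields on asymptotically AdS spaces}, arXiv:2512.06576.
\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The Ambient Metric}, Ann. of Math. Studies 178, Princeton University Press, 2012.
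\bibitem{dHSS} S.~de Haro, K.~Skenderis and S.~N.~Solodukhin, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, Commun. Math. Phys. 217 (2001) 595.
\bibitem{PS} I.~Papadimitriou and K.~Skenderis, \emph{AdS/CFT correspondence and geometry}, arXiv:hep-th/0404176.
\bibitem{Wu} V.~W\"unsch, \emph{On conformally invariant differential operators}, Math. Nachr. 129 (1986) 269.
\bibitem{Bou} N.~Boulanger, \emph{A Weyl-covariant tensor calculus}, J. Math. Phys. 46 (2005) 053508.
\bibitem{Gr} C.~R.~Graham, \emph{Extended obstruction tensors and renormalized volume coefficients}, arXiv:0810.4203.
\bibitem{GPS} A.~R.~Gover, L.~J.~Peterson and C.~Sleigh, \emph{A conformally invariant Yang--Mills type energy and equation on 6-manifolds}, Commun. Contemp. Math. 26 (2024).
\bibitem{GLWZ} A.~R.~Gover, E.~Latini, A.~Waldron and Y.~Zhang, \emph{Conformally compact and higher conformal Yang--Mills equations}, arXiv:2311.11458.
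\bibitem{BGKW} S.~Blitz, A.~R.~Gover, J.~Kopi\'nski and A.~Waldron, \emph{Einstein and Yang--Mills implies conformal Yang--Mills}, arXiv:2601.09975.
\bibitem{DGM} I.~Dneprov, M.~Grigoriev and M.~Markov, \emph{Asymptotic boundary structure of Lagrangian gauge theories}, arXiv:2606.29587.
\bibitem{Fr91} H.~Friedrich, \emph{On the global existence and the asymptotic behavior of solutions to the Einstein--Maxwell--Yang--Mills equations}, J. Differential Geom. 34 (1991) 275.
\bibitem{SY} B.~Sahoo and H.-U.~Yee, \emph{Electrified plasma in AdS/CFT correspondence}, arXiv:1004.3541.
\bibitem{Fr95} H.~Friedrich, \emph{Einstein equations and conformal structure: existence of anti-de Sitter-type space-times}, J. Geom. Phys. 17 (1995) 125.
\bibitem{GH} C.~R.~Graham and K.~Hirachi, \emph{The ambient obstruction tensor and $Q$-curvature}, arXiv:math/0405068.
\bibitem{GL} C.~R.~Graham and J.~M.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991) 186.
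\bibitem{Kob} S.~Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972, Chapter IV.
\bibitem{BE} M.~Berger and D.~Ebin, \emph{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom. 3 (1969) 379.
\bibitem{LF} J.~Lelong-Ferrand, \emph{Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl. Sci. M\'em. 39 (1971), no.~5.
\bibitem{Ob} M.~Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971) 247.
\bibitem{BoEz} J.-P.~Bourguignon and J.-P.~Ezin, \emph{Scalar curvature functions in a conformal class of metrics and conformal transformations}, Trans. Amer. Math. Soc. 301 (1987) 723.
\end{thebibliography}
\end{document}
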